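# A short proof of the minimum subpacketization theorem for Reed–Solomon codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Qiu, Xia and Fu determined, for $d(d+2)\ge 4(n+1)$, the least extension degree at which an $(n,k)$ Reed–Solomon code can linearly repair every symbol from any $d$ others at the cut-set bound. We give a short, self-contained proof for the whole range. The upper bound comes from a new repair scheme: each helper sends one value of a rational function, and the lost symbol is read from its residues. The lower bound uses the kernels of the helper maps and a single count of primes. No dual codes, traces or splitting subspaces are needed.

## 1. Introduction

Fix a prime power $q$ and integers $3\le k<d\le n-1$, and put $s=d+1-k$. Thus $d\ge4$, $n\ge5$ and $2\le s\le d-2$. Let $F=\mathbb F_q$ and $K=\mathbb F_{q^\ell}$. The Reed–Solomon code on an $n$-set $\Omega\subseteq K$ encodes $f\in K[X]_{<k}$ as $(f(y))_{y\in\Omega}$. We write $Y+x$ for $Y\cup\{x\}$ and $Y-x$ for $Y\setminus\{x\}$.

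A *repair pair* $(x,H)$ consists of a point $x\in\Omega$ and a set $H\subseteq\Omega-x$ of $d$ *helpers*. A *linear repair scheme* for it is a family of $F$-linear maps $\lambda_h:K\to F^{\beta_h}$ $(h\in H)$ such that the messages $\lambda_h(f(h))$ always determine $f(x)$. The cut-set bound [6] says that $\sum_h\beta_h\ge d\ell/s$. Call $\Omega$ *optimal* if every repair pair has a scheme with $\sum_h\beta_h=d\ell/s$. Let $\ell_{\min}(n,k,d;q)$ be the least $\ell$ for which an optimal $\Omega$ exists.

Let $G_s(n)$ be the least product of $n$ pairwise coprime integers, each at least $s$. Call a tuple $(a_1,\dots,a_n)$ of positive integers *feasible* if
$$\operatorname{lcm}(a_j:j\in J+i)\ \ge\ s\cdot\operatorname{lcm}(a_j:j\in J)\qquad\text{whenever }|J|=d,\ i\notin J.$$
Let $\Delta_s(n,d)$ be the least lcm of a feasible tuple. Pairwise coprime integers that are at least $s$ form a feasible tuple, so $\Delta_s(n,d)\le G_s(n)$.

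**Theorem 1** (Fang, Qiu, Xia and Fu [1, Theorem 7]). *If $d(d+2)\ge4(n+1)$, then*
$$\ell_{\min}(n,k,d;q)=s\Delta_s(n,d)=sG_s(n).$$

### Previous results

Tamo, Ye and Barg [3] constructed the first optimal sets, with $\ell/s$ a product of $n$ distinct primes congruent to $1$ modulo $s$. They also showed that $\ell$ is at least the product of the first $k-1$ primes. Qiu, Fang, Xia and Fu [4] removed the congruence condition.

Concurrently with [1], Li [2] proved $\ell_{\min}=sG_s(n)$ for $n\le2d-2$. A revised version of [2] proves it for $n\le(1-\varepsilon)d^2$ and $d\ge d_0(\varepsilon)$, using a weighted covering inequality of Hu and Zhang. That range is asymptotically best possible, and we do not reprove it. Because of the condition on $d$, it does not contain Theorem 1 as stated.

Both [1] and [2] work through the dual-code description of repair due to Guruswami and Wootters [5]. Both upper bounds also rest on a separate theorem, which provides a subspace $S$ with $K=S\oplus xS\oplus\dots\oplus x^{s-1}S$. In [1] this is the basis-transformation theorem of [4]. In [2] it is a splitting-subspace criterion of Aggarwal and Ram.

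### What is new

The contribution is a simpler proof, with a change at each of its three stages.

1. **The construction (Section 2).** One explicit formula replaces the splitting-subspace theorem, the dual code and the trace argument.
2. **The field constraints (Section 3).** We substitute three kinds of polynomial into the decoding equation. Every cross-ratio of the helpers is seen directly to preserve their kernels. This replaces [1, Lemmas 1–2 and Propositions 1–2] and the appeal to [5].
3. **The count of primes (Sections 4–5).** A minimal-set argument shows that one deficient point forces $d+1$ shared primes, where [1, Lemma 8] gives $d-2$. As a result, the five nontrivial cases of [1, Proposition 4] become two, and the separate argument for $d=5$ disappears. The primorial estimates of [1, Appendix A] give way to one use of Chebyshev's bound.

### What is borrowed

Choosing evaluation points by their degrees, and studying the stabilizer field of a repair space, go back to [3]. Cross-ratio fields, deficient points, and the statements of Propositions 2 and 3 come from [1, 2]. We keep the outline of the lower bound in [1]. The count behind (5) below also appears in Dushnik's problem on suitable permutations; see [9, Section 2].

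Sun [7] used the Frobenius map on two stacked codewords to repair $[4,2]$ codes. Placing wanted symbols at distinct poles is familiar from cross-subspace alignment [8].

No result of these papers is assumed. We use only linear algebra, the subfield structure of finite fields, the Möbius invariance of the cross-ratio, and Legendre's formula for factorials.

## 2. Repair by residues

**Proposition 2.** *For all $3\le k<d\le n-1$, we have $\ell_{\min}(n,k,d;q)\le s\Delta_s(n,d)$.*

*Proof.* Take a feasible tuple with lcm $M$, and put $E=\mathbb F_{q^M}$ and $\ell=sM$. Let $\Omega\subseteq E$ consist of one element of degree $a_i$ over $F$ for each $i$. Feasibility forces the $a_i$ to be distinct, so $|\Omega|=n$.

Fix a basis $\gamma_0,\dots,\gamma_{s-1}$ of $K$ over $E$, and write $f=\sum_j\gamma_jf_j$ with $f_j\in E[X]_{<k}$. For $y\in\Omega$, the values $f_j(y)$ are the coordinates of $f(y)$ in this basis.

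Let $(x,H)$ be a repair pair, and let $\sigma$ generate the Galois group of $E$ over $F(H)$. Then $\sigma$ fixes every helper. Feasibility says that $x$ has degree at least $s$ over $F(H)$, so $x,\sigma x,\dots,\sigma^{s-1}x$ are distinct. Helper $h$ sends
$$\sum_{j=0}^{s-1}\sigma^j\!\left(\frac{f_j(h)}{h-x}\right)\in E .$$
This message is $F$-linear in $f(h)$ and consists of $M=\ell/s$ symbols of $F$. Since $\sigma h=h$, it equals $R(h)$, where
$$R(X)=\sum_{j=0}^{s-1}\frac{(\sigma^jf_j)(X)}{X-\sigma^jx}$$
and $\sigma$ acts on polynomials coefficientwise.

The polynomial $R(X)\prod_j(X-\sigma^jx)$ has degree at most $(k-1)+(s-1)=d-1$. So the $d$ messages determine $R$. The residue of $R$ at $\sigma^jx$ is $\sigma^j(f_j(x))$. This recovers every $f_j(x)$, and hence $f(x)$. ∎

## 3. What optimal repair forces

From now on $\Omega\subseteq K$ is any optimal set. The cross-ratio of four distinct points is
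$$\chi(a,b;y,z)=\frac{(a-y)(b-z)}{(a-z)(b-y)}.$$
For $Y\subseteq\Omega$, let $\mathcal R(Y)$ be the field generated over $F$ by all cross-ratios of points of $Y$. For $x\in\Omega\setminus Y$, put
$$m(Y)=[\mathcal R(Y):F],\qquad \delta(x,Y)=[\mathcal R(Y+x):\mathcal R(Y)]=\frac{m(Y+x)}{m(Y)}.$$

**Proposition 3.** *For every repair pair $(x,H)$, the number $\ell/s$ is an integer multiple of $m(H)$, and $\delta(x,H)\ge s$.*

*Proof.* The map from attainable tuples of messages to $f(x)$ is $F$-linear. Extend it linearly to all tuples. After absorbing a nonzero scalar for each helper, we obtain $F$-linear maps $\mu_h:K\to K$ with $\sum_h\operatorname{rank}\mu_h\le d\ell/s$ and
$$f(x)=\sum_{h\in H}\mu_h\!\left(\frac{f(h)}{h-x}\right)\qquad\text{for all }f\in K[X]_{<k}.\tag{1}$$
Put $V_h=\ker\mu_h$. For $Z\subseteq H$, put $P_Z=\prod_{z\in Z}(X-z)$.

*Step 1: any $s$ images form a direct sum.* Let $B\subseteq H$ have size $s$, so that $P_{H\setminus B}$ has degree $k-1$. Taking $f=cP_{H\setminus B}$ in (1), for all $c\in K$, gives
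$$K=\sum_{h\in B}\operatorname{im}\mu_h .$$
So the ranks indexed by $B$ total at least $\ell$. The average of this total over all $B$ is at most $\ell$. Hence every total equals $\ell$, and every such sum is direct. Exchanging one element of $B$ shows that all the ranks are equal. Thus each $V_h$ has codimension $\ell/s$.

*Step 2: cross-ratios preserve the kernels.* Let $Z\subseteq H$ have size $k-2$. Taking $f=c(X-x)P_Z$ in (1) gives
$$\sum_{h\in H\setminus Z}\mu_h\bigl(cP_Z(h)\bigr)=0 .$$
There are $s+1$ terms. By Step 1, if one of them vanishes then all do. Writing $U_Z$ for the set of $c\in K$ for which they vanish, we get
$$V_h=P_Z(h)\,U_Z\qquad\text{for all }h\in H\setminus Z.\tag{2}$$

Any two helpers lie outside some such $Z$. So all the spaces $V_h$ and $U_Z$ are nonzero scalar multiples of one another, and they have the same stabilizer
$$L=\{c\in K: cV_h\subseteq V_h\}.$$
This is a subring of the finite field $K$ containing $F$, hence a field. Since $K/V_h$ is a vector space over $L$, the degree $[L:F]$ divides $\ell/s$.

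Let $a,b,y,z$ be distinct helpers. Choose a set $Z_0$ of $k-3$ other helpers, which is possible because $d\ge k+1$. Using (2) with $h=a$, and then with $h=b$, gives
$$U_{Z_0+z}=\frac{a-y}{a-z}\,U_{Z_0+y}=\frac{b-y}{b-z}\,U_{Z_0+y}.$$
Hence $\chi(a,b;y,z)\in L$. So $\mathcal R(H)\subseteq L$, and $m(H)$ divides $\ell/s$.

*Step 3: the degree of the failed point.* Fix $Z$ as in Step 2 and distinct $a,b\in H\setminus Z$. We claim that $u\,\mathcal R(H+x)\subseteq U_Z$ implies $u=0$. Given such a $u\in K$, take $f=u\,\frac{b-x}{b-a}\,(X-a)P_Z$. For $h\in H$,
$$\frac{f(h)}{h-x}=P_Z(h)\cdot u\cdot\frac{(h-a)(b-x)}{(h-x)(b-a)} .$$
The last fraction is $0$, $1$ or $\chi(h,b;a,x)$, so it lies in $\mathcal R(H+x)$. Every term of (1) therefore vanishes: by (2) if $h\notin Z$, and trivially if $h\in Z$. Thus $f(x)=0$, which gives $u=0$.

Let $\theta_1,\dots,\theta_\rho$ be a basis of $\mathcal R(H+x)$ over $\mathcal R(H)$, so that $\rho=\delta(x,H)$. By Step 2, $U_Z$ is a vector space over $\mathcal R(H)$. The claim therefore says that the $F$-linear map
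$$K\to(K/U_Z)^\rho,\qquad u\mapsto(u\theta_i+U_Z)_{i},$$
is injective. Hence $\ell\le\rho\ell/s$, that is, $\rho\ge s$. ∎

Any four points of $\Omega$ lie in some helper set. So every cross-ratio of $\Omega$ lies in $\mathbb F_{q^{\ell/s}}$, and
$$\ell\ge s\,m(\Omega).\tag{3}$$

## 4. Counting primes

Let $\omega(N)$ be the number of distinct prime factors of $N$, and let $\pi(T)$ be the number of primes up to $T$.

**Lemma 4.**

(a) *If $A\subseteq B\subseteq\Omega-x$ and $|A|\ge3$, then $\delta(x,B)$ divides $\delta(x,A)$.*

(b) *If $Y\subseteq\Omega$ and $|Y|\ge5$, then the numbers $\delta(y,Y-y)$, $y\in Y$, are pairwise coprime.*

*Proof.* Fix three points of a set $Y$, and let $\phi$ be the Möbius map sending them to $0,1,\infty$. The other values $\phi(y)$, $y\in Y$, are cross-ratios of $Y$. They generate $\mathcal R(Y)$, because $\phi$ preserves cross-ratios. So if $Y$ and $Y'$ share three points, then $\mathcal R(Y\cup Y')$ is the compositum of $\mathcal R(Y)$ and $\mathcal R(Y')$, and
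$$m(Y\cup Y')=\operatorname{lcm}\bigl(m(Y),m(Y')\bigr).$$

For (a), $m(B+x)$ is the lcm of $m(B)$ and $m(A+x)$, and both divide $m(B)\,\delta(x,A)$.

For (b), let $y\ne z$ lie in $Y$. Then $m(Y)$ is the lcm of $m(Y-y)$ and $m(Y-z)$, so its quotients by these two numbers are coprime. ∎

Put $g_x=\delta(x,\Omega-x)$. By (b), these numbers are pairwise coprime divisors of $m(\Omega)$, so
$$m(\Omega)=Q\prod_{x\in\Omega}g_x$$
for a positive integer $Q$. Call $x$ *deficient* if $g_x<s$. We will show that $Q$ is large enough to make up for the deficient points.

For $|Y|\ge4$ and $x\notin Y$, define the *excess* $e(x,Y)=\delta(x,Y)/g_x$. It is an integer by (a). Moreover, **every excess divides $Q$.** Indeed, by (a), each $g_y$ with $y\in Y$ divides $\delta(y,Y-y)$, so $m(Y)/\prod_{y\in Y}g_y$ is an integer. Adjoining $x$ to $Y$ multiplies this integer by $e(x,Y)$. Adjoining the remaining points multiplies it by further excesses, and the result is $Q$.

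**Lemma 5.** *Let $x$ be deficient. Then $\omega(Q)\ge d+1$. Also $\omega(e(x,A))\ge d+1-|A|$ for every $A\subseteq\Omega-x$ with $|A|\ge4$.*

*Proof.* Let $A$ be any subset of $\Omega-x$. Choose an inclusion-minimal set $Y$ such that
$$A\subseteq Y\subseteq\Omega-x,\qquad |Y|\ge d,\qquad \delta(x,Y)=g_x .$$
One exists, because $\Omega-x$ qualifies. Since $g_x<s$, Proposition 3 gives $|Y|\ge d+1$.

For each $y\in Y\setminus A$, minimality gives $e(x,Y-y)>1$. Adjoining $x$ and $y$ to $Y-y$ in the two possible orders, and dividing by $\delta(x,Y)=g_x$, gives
$$e(x,Y-y)\cdot\delta(y,Y-y+x)=\delta(y,Y-y).$$
By Lemma 4(b), the numbers $e(x,Y-y)$, $y\in Y\setminus A$, are therefore pairwise coprime. There are at least $d+1-|A|$ of them.

They all divide $Q$, so taking $A=\varnothing$ proves the first claim. If $|A|\ge4$, they all divide $e(x,A)$ by Lemma 4(a), which proves the second. ∎

**Proposition 6.** *We have $m(\Omega)\ge G_s(n)$ if $n=d+1$, or if there are integers $t\ge2$ and $r\ge5$ with*
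$$t+r=d+2,\qquad n+\pi(s-1)\le\min\{tr,\ \pi(5^t)\}.\tag{4}$$

*Proof.* Let $b$ be the number of deficient points. If $b=0$, then $m(\Omega)\ge\prod_xg_x\ge G_s(n)$. By Proposition 3, this covers $n=d+1$. So assume (4) and $b\ge1$.

Choose an $r$-set $W\subseteq\Omega$ containing $\min(b,r)$ deficient points. For each of these points $x$, Lemma 5 shows that $e(x,W-x)$ has at least $d+2-r=t$ distinct prime factors. These excesses divide $Q$, and they are pairwise coprime by Lemma 4(b). Hence
$$\omega(Q)\ge t\min(b,r).\tag{5}$$

*Case $b\ge r$.* By (4) and (5), $Q$ has at least $n$ distinct prime factors that are at least $s$. So $m(\Omega)\ge Q\ge G_s(n)$.

*Case $b<r$.* Lemma 5 gives $\omega(Q)\ge d+1\ge6$. Since $2\cdot3\cdot5\cdot7\cdot11\cdot13>5^6$ and all later primes exceed $5$, we get
$$Q\ge5^{\omega(Q)}\ge5^{tb}.$$
Take the $n-b$ numbers $g_x$ that are at least $s$. Whenever one of them has a prime factor at least $s$, replace it by one such prime. The resulting numbers involve at most $n-b$ primes that are at least $s$. By (4), the interval $[s,5^t]$ contains at least $n$ primes, so we can append $b$ unused ones. This gives $n$ pairwise coprime integers, each at least $s$. Therefore
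$$G_s(n)\le5^{tb}\prod_{x\in\Omega}g_x\le Q\prod_{x\in\Omega}g_x=m(\Omega).\qquad∎$$

## 5. Proof of Theorem 1

We check the hypothesis of Proposition 6. If $d=4$, the condition $d(d+2)\ge4(n+1)$ forces $n=d+1$.

Let $d\ge5$, and put $t=\lfloor d/2\rfloor\ge2$ and $r=d+2-t$. Then $5\le r\le t+3$, and
$$n+1\le\left\lfloor\frac{d(d+2)}4\right\rfloor=t(r-1),\qquad \pi(s-1)\le\pi(2t-2)\le t-1 .$$
So $n+\pi(s-1)\le tr-2\le t^2+3t-2$. Condition (4) now follows from
$$\pi(5^t)\ge t^2+3t-2\qquad(t\ge2).\tag{6}$$

For $t=2$, (6) holds because $\pi(25)=9$. For $t\ge3$ we use Chebyshev's classical argument with $T=5^t$. By Legendre's formula, every prime power dividing $\binom Tj$ is at most $T$. Hence $2^T=2+\sum_{0<j<T}\binom Tj\le T^{\pi(T)+1}$. Since $\log_25<7/3$,
$$\pi(5^t)+1\ \ge\ \frac{3\cdot5^t}{7t}\ \ge\ t^2+3t-1 .$$
At $t=3$ the last inequality reads $125/7\ge17$. It persists because each of $t$ and $t^2+3t-1$ at most doubles when $t$ increases by one. This proves (6).

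Proposition 6 and (3) now give $\ell\ge sG_s(n)$ for every optimal set. Together with Proposition 2,
$$sG_s(n)\le\ell_{\min}(n,k,d;q)\le s\Delta_s(n,d)\le sG_s(n).\qquad∎$$

**Remark.** Proposition 6 has three further immediate consequences.

- Every $(d+1)$-subset of an optimal set is optimal for length $d+1$. So the general bound $\ell_{\min}\ge sG_s(d+1)$ of [1] holds for all parameters.
- For $d\ge6$, take $t=\lceil d/2\rceil$. Then $tr\le t^2+2t\le\pi(5^t)$ by (6). This recovers the slightly wider range $n+\pi(s-1)\le(\lfloor d/2\rfloor+2)\lceil d/2\rceil$ of [1, Proposition 4].
- For $d=5$, condition (4) reads $n+\pi(s-1)\le9$. It covers the cases $(n,k,d)=(8,3,5)$ and $(8,4,5)$ of [2]. It also covers $(9,4,5)$, which lies outside the explicit ranges of both [1] and [2].
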